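\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rems}{Remarks}[section]
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\title{Learning coefficients of wide deep networks}
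\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the learning coefficient of a $\tanh$ network of any depth, with biases and $M$ outputs, grows with its width $H$. For almost every teacher network it is asymptotic to $\frac{d+1}{2}\bigl(M/(d+1)!\bigr)^{1/(d+1)}H^{d/(d+1)}$, where $d$ counts the inputs and the teacher's units in all hidden layers but the last. For every teacher the order is $H^{d/(d+1)}$, provided that the units of each layer are counted by their rank over $\Q$.
\end{abstract}

\section{Introduction}

Put $\sigma=\tanh$, acting coordinatewise on vectors. A network with $N$ inputs, $L\ge1$ hidden layers of widths $H_1,\dots,H_L$ and $M$ outputs computes
\begin{equation}\label{net}
h_0=x,\qquad g_l=W_lh_{l-1}+b_l,\qquad h_l=\sigma(g_l),\qquad f_w=W_{L+1}h_L+b_{L+1},
\end{equation}
where $1\le l\le L$ and $w=(W_l,b_l)_{l\le L+1}\in\R^p$. We call the coordinates of $g_l$ \emph{preactivations} and those of $h_l$ \emph{features}.

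The data are pairs $(X,f^*(X)+\text{noise})$. The noise is standard Gaussian, and $X$ has a compactly supported density on $\R^N$. The function $f^*$ is computed by a \emph{teacher} of the same depth, with widths $k_l\le H_l$ and features $z_l$. We set $k_0=N$, $k_{L+1}=M$ and $z_0=x$. The teacher is taken \emph{reduced}: in each hidden layer the preactivations are nonconstant and distinct up to sign, and every unit has a nonzero outgoing weight. Any network can be reduced by merging and deleting units. A constant $f^*$ corresponds to $k_1=\dots=k_L=0$.

Padding the teacher with zeros gives a parameter $w^*\in\R^p$. Let $\Theta$ be any compact neighbourhood of $w^*$. The \emph{learning coefficient} is
\begin{equation}\label{deflambda}
\lambda=\sup\Bigl\{c>0:\int_\Theta K(w)^{-c}\,\mathrm{d}w<\infty\Bigr\},\qquad K(w)=\tfrac12\,\E\,|f_w(X)-f^*(X)|^2 .
\end{equation}
The \emph{local} coefficient $\lambda(\bar w)$ is defined in the same way with an arbitrarily small neighbourhood of $\bar w$. By the theory of \citet{Wat09}, $\lambda$ takes the place of $p/2$ in Bayesian asymptotics. For a smooth positive prior on a box, the penalty in the free energy of $n$ observations is $\lambda\log n$ to first order, and the expected generalization error is $\lambda/n+o(1/n)$.

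Finding $\lambda$ for neural networks is a long-standing problem of that theory. For one hidden layer without biases, \citet{Wat01}, \citet{Ao13} and \citet{Kuru} give upper bounds, and exact values are known for one input or very few units \citep{Ao09,Ao19}. For deeper networks, there are exact values when the activation is linear \citep{Ao24}, results for polynomial activations \citep{Graz}, and an upper bound for ReLU that does not grow with the width \citep{NW}. Otherwise the coefficient is estimated numerically \citep{Lau}. For deep networks with a sigmoidal activation, we know of no earlier result giving even its order of magnitude.

The answer involves an arithmetic invariant. The \emph{rank} of a layer is the dimension over $\Q$ of the span of its preactivations modulo constants. Let $r_l\le k_l$ be the ranks of the teacher's layers, and put
\begin{equation}\label{defd}
d=N+r_1+\dots+r_{L-1}.
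\end{equation}
The teacher has \emph{full rank} if $r_l=k_l$ for all $l<L$. We prove that for a fixed teacher and $H_1=\dots=H_L=H\to\infty$,
\begin{equation}\label{order}
\lambda\asymp H^{d/(d+1)},
\end{equation}
and that if the teacher has full rank, then
\begin{equation}\label{sharp}
\lambda=c_{d,M}\,H^{d/(d+1)}+O\bigl(H^{(d-1)/(d+1)}\bigr),\qquad
c_{d,M}=\frac{d+1}{2}\Bigl(\frac{M}{(d+1)!}\Bigr)^{1/(d+1)}.
\end{equation}
For comparison, $p$ is of order $H^2$ as soon as $L\ge2$. We do not determine the exact value of $\lambda$ at a fixed width.

The first half of the proof adapts the analysis of colliding mixture components by \citet{HK}, with hidden units in the role of components. Section~\ref{sec:upper} gives the upper bound, and Section~\ref{sec:lower} the matching lower bound. Section~\ref{sec:class} shows that almost every teacher has full rank. The proofs of the lemmas are in Appendix~\ref{app}.

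\section{The coefficient cannot grow faster than $H^{d/(d+1)}$}
\label{sec:upper}

When mixture components collide at a scale $\delta$, they act only through their first few moments, and matching those moments makes them nearly invisible \citep[Section~2]{HK}. The same construction gives the upper bounds for one hidden layer quoted above. We collapse the spare units of all layers at once. A spare unit then sees every earlier layer of the teacher, through the spare units below it, so the moments to be matched are indexed by polynomials in all those layers.

\begin{defin}
Write $z_{<l}=(z_0,\dots,z_{l-1})$. For $j\ge0$, let $\cP_{l,j}$ be the space of functions of $x$ that are polynomials of degree at most $j$ in $z_{<l}(x)$.
\end{defin}

The size of these spaces is governed by the ranks. In any network, the preactivations of layer $l$ generate, modulo constants, a free abelian group whose rank $\rho_l$ is the rank of the layer. Choose a basis $e_l=(e_{l,1},\dots,e_{l,\rho_l})$ made of integer combinations of these preactivations. Then
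\begin{equation}\label{basis}
g_l=A_le_l+\kappa_l,
\end{equation}
where $A_l$ is an integer matrix of rank $\rho_l$ and $\kappa_l$ is a real vector. Consequently $h_l$ is a rational function of $Y_l=(\exp 2e_{l,i})_{i\le\rho_l}$. Applying this to the teacher and clearing a common denominator, we get
\begin{equation}\label{hilb}
\dim\cP_{l,j}=O\bigl((j+1)^{N+r_1+\dots+r_{l-1}}\bigr).
\end{equation}

\begin{thm}\label{up}
Let $p_*$ be the number of parameters of the teacher. For every integer $D\ge1$,
\begin{equation}\label{upbound}
2\lambda\le p_*+\frac1D\sum_{l=1}^L\Bigl[k_{l-1}(H_l-k_l)+k_{l+1}\sum_{j=0}^{D-1}\dim\cP_{l,j}\Bigr].
\end{equation}
\end{thm}

\begin{cor}\label{upcor}
If all widths equal $H$, then $\lambda=O(H^{d/(d+1)})$. If the teacher has full rank, then $\lambda\le c_{d,M}H^{d/(d+1)}+O(H^{(d-1)/(d+1)})$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{upcor}]
Set
\begin{equation}\label{Dstar}
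D_*=\bigl((d+1)!\,H/M\bigr)^{1/(d+1)},\qquad\text{so that}\qquad
\frac{(d+1)H}{D_*}=\frac{MD_*^d}{d!}=2c_{d,M}H^{d/(d+1)},
\end{equation}
and take $D=\lceil D_*\rceil$. By \eqref{hilb}, the right side of \eqref{upbound} is $O(H/D+D^d)$. This is the first claim.

Suppose that the teacher has full rank. Then $k_0+\dots+k_{L-1}=d$ and $\dim\cP_{L,j}\le\binom{d+j}{d}$. For $l<L$, either $f^*$ is constant and $k_{l+1}=0$, or $r_{L-1}\ge1$ and the exponent in \eqref{hilb} is at most $d-1$. Hence
\[
2\lambda\le\frac{dH}{D}+\frac MD\binom{d+D}{d+1}+O(D^{d-1})=\frac{(d+1)H}{D_*}+O(D_*^{d-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{up}]
Fix $B>0$ such that $w^*+[-B,B]^p\subset\Theta$. Let $\eps$ be small and $\delta=\eps^{1/D}$. Constants in this proof may depend on everything but $\eps$, and estimates are uniform for $x$ in the support of $X$.

Call the first $k_l$ units of layer $l$ \emph{copies}, and the others \emph{spare}. Inputs and outputs count as copies. We choose the parameters in three groups.

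\emph{Copies.} The weights between copies and the biases of copies are taken within $\eps$ of the teacher's. This has volume $\asymp\eps^{p_*}$.

\emph{Weights into spare units.} The spare units of layer $l$ receive weights $\delta U_l$ from the copies of layer $l-1$, weights $V_l$ from the spare units of layer $l-1$, and biases $b'_l$. All entries of $U_l,V_l,b'_l$ range over $[-B,B]$. This has volume $\asymp\delta^{\sum_lk_{l-1}(H_l-k_l)}$. Define smooth maps of $\zeta=(\zeta_0,\zeta_1,\dots)$, with $\zeta_l\in\R^{k_l}$, by
\[
\phi_1(\zeta)=\sigma(U_1\zeta_0+b_1'),\qquad \phi_l(\zeta)=\sigma\bigl(U_l\zeta_{l-1}+V_l\phi_{l-1}(\zeta)+b'_l\bigr).
\]
Choose a basis $(\psi_i)$ of $\cP_{l,D-1}$ that contains a basis of each $\cP_{l,j}$, and let $j_i$ be the least $j$ with $\psi_i\in\cP_{l,j}$. Taylor's formula gives
\[
\phi_l(\delta z_{<l})=\sum_i\delta^{j_i}\,\psi_i\,\mu_i+O(\eps),
\]
where the vectors $\mu_i\in\R^{H_l-k_l}$ are bounded and depend only on $\delta$ and on the parameters of this second group.

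\emph{Weights from spare units to copies.} For each copy in layer $l+1$, we require that the vector $a\in[-B,B]^{H_l-k_l}$ of its weights from spare units satisfy
\begin{equation}\label{slabs}
|a\cdot\mu_i|\le\eps\delta^{-j_i}\quad\text{for all }i.
\end{equation}
To bound the volume from below, cut $[0,B]^{H_l-k_l}$ into $O(\prod_i\delta^{j_i}/\eps)$ cells on which each $a\cdot\mu_i$ varies by at most $\eps\delta^{-j_i}$. The largest cell, translated by minus one of its points, satisfies \eqref{slabs}. So the volume is at least a constant times
\[
\prod_i\eps^{1-j_i/D}=\eps^{\frac1D\sum_{j<D}\dim\cP_{l,j}}.
\]

By induction on $l$, the copies of layer $l$ compute $z_l+O(\eps)$ and its spare units compute $\phi_l(\delta z_{<l})+O(\eps)$. Indeed, by \eqref{slabs} the spare units then contribute $O(\eps)$ to each copy of the next layer. Thus $K=O(\eps^2)$ on a subset of $\Theta$ of volume at least a constant times $\eps^\Lambda$, where $\Lambda$ is the right side of \eqref{upbound}. The integral in \eqref{deflambda} therefore diverges when $2c>\Lambda$.
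\end{proof}

\begin{ex}
Take $N=M=1$ and $f^*(x)=\tanh(\tanh x)$, so that $L=2$ and $d=2$. A spare unit of the second layer receives $\delta\tanh x$ from the copy of the first layer, and a function of $\delta x$ from the spare units. The output weights must cancel the coefficients of $x^i\tanh^jx$ for $i+j<D$. We obtain $\lambda\le(\frac32\,6^{-1/3}+o(1))H^{2/3}$.
\end{ex}

\section{The order $H^{d/(d+1)}$ is attained}
\label{sec:lower}

We must now exclude every other way of fitting the teacher, including those where units cluster at many different scales. \citet[Section~3]{HK} meet this difficulty for mixtures. They record the order of each small quantity along a sequence, organize the components by the resulting ultrametric, and show by a Taylor expansion that the coefficients of a cluster cannot all cancel. Our argument also tracks orders and rules out cancellation. We work with jets, so that we can count the parameters producing a given pattern of scales. Clusters are described by modules, because a cluster of weight vectors can be thinner in some directions than in others.

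A further difficulty comes from depth: the features of all layers are functions of the same $N$ inputs. We first show that they nevertheless behave as if there were $d$ inputs.

\subsection{Unfolding a network}

With the notation \eqref{basis}, replace each $e_l(x)$ by a free variable $s_l\in\R^{\rho_l}$.

\begin{defin}
The \emph{unfolded features} of a network are $\tilde h_0=x$ and $\tilde h_l=\sigma(A_ls_l+\kappa_l)$ for $1\le l\le L$. They are functions of $(x,s_1,\dots,s_L)$.
\end{defin}

\begin{lem}\label{unfold}
Let $Q$ be a polynomial with complex coefficients. If $Q(h_0,\dots,h_L)$ vanishes for all $x$, then $Q(\tilde h_0,\dots,\tilde h_L)$ vanishes for all $(x,s_1,\dots,s_L)$.
\end{lem}
\begin{proof}
See Appendix~\ref{apunfold}.
\end{proof}

The next lemma is a form of the identifiability of $\tanh$ networks, due to \citet{Suss}, \citet{Feff} and \citet{VB}. We include a proof because it follows quickly from Lemma~\ref{unfold}.

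\begin{lem}\label{ident}
\begin{enumerate}[(i)]
\item If some preactivations of one layer are nonconstant and distinct up to sign, then the corresponding features and the constant $1$ are linearly independent.
\item If $f_w=f^*$, then each preactivation of the teacher is, up to sign, a preactivation of $w$ in the same layer. In particular the ranks of $w$ satisfy $\rho_l\ge r_l$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{apident}.
\end{proof}

\subsection{Main result and corollaries}

Since $X$ has a density and networks are analytic in $x$, the condition $K(\bar w)=0$ means that $f_{\bar w}=f^*$ on $\R^N$.

\begin{thm}\label{low}
Let $K(\bar w)=0$, and let $\rho_1,\dots,\rho_L$ be the ranks of $\bar w$. Take integers $d'$ and $D$ with $N\le d'\le N+\rho_1+\dots+\rho_{L-1}$ and $D\ge1$, and put
\[
m=\binom{d'+D}{d'},\qquad q=\binom{d'+D}{d'+1}.
\]
If $H_l\ge m+M\max(m,q)$ for $l=1,\dots,L$, then $2\lambda(\bar w)\ge Mm$.
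\end{thm}

\begin{cor}\label{main}
Fix a reduced teacher and let all widths equal $H\to\infty$. Then \eqref{order} holds. If the teacher has full rank, then \eqref{sharp} holds.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{main}]
By Lemma~\ref{ident}(ii), Theorem~\ref{low} applies with $d'=d$ at every zero of $K$. For large $D$,
\[
m+M\max(m,q)=\frac{MD^{d+1}}{(d+1)!}+O(D^d),
\]
so the largest admissible $D$ is $D_*+O(1)$, with $D_*$ as in \eqref{Dstar}. By compactness of $\Theta$,
\[
2\lambda\ge M\binom{d+D}{d}=\frac{MD_*^d}{d!}+O(D_*^{d-1}).
\]
Together with \eqref{Dstar} and Corollary~\ref{upcor}, this proves both claims.
\end{proof}

The theorem also says which zeros of $K$ can determine $\lambda$.

\begin{cor}\label{which}
Let all widths equal $H$, with $H$ large. If $K(\bar w)=0$ and $\lambda(\bar w)\le\lambda$, then for each $l<L$ every preactivation of $\bar w$ in layer $l$ is, up to an additive constant, a rational combination of the teacher's preactivations in that layer.
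\end{cor}

\begin{proof}[Proof of Corollary~\ref{which}]
Otherwise Lemma~\ref{ident}(ii) gives $\rho_l>r_l$ for some $l<L$, and Theorem~\ref{low} applies with $d'=d+1$. Then $\lambda(\bar w)$ is at least a constant times $H^{(d+1)/(d+2)}$, uniformly in $\bar w$. This contradicts \eqref{order} for large $H$.
\end{proof}

\begin{rems}
The same proof gives \eqref{order} when the widths are all of order $H$, and $\lambda\sim c_{d,M}H^{d/(d+1)}$ for a teacher of full rank when they are all asymptotic to $H$. Since $\Theta$ may be arbitrarily small and the bounds do not depend on it, they also hold for $\lambda(w^*)$. Finally, a linear change of parameters turns a logistic network into a $\tanh$ network, so the results cover that activation too.
\end{rems}

\subsection{Proof of the main Theorem~\ref{low}}

Throughout, $\bar w$ is fixed, and a bar marks its weights, preactivations and features. The matrices $A_l$, the vectors $\kappa_l$ and the unfolded features $\tilde h_l$ are those of $\bar w$.

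\subsubsection{Jets and scales}

For $\nu\ge1$ let $R=\C[t]/(t^\nu)$. The order $\ord a$ of $a\in R$ is the lowest power of $t$ in $a$, with $\ord0=\nu$. The powers of $t$ are our scales. We identify $R^n$ with $\C^{n\nu}$, and all dimensions and codimensions are over $\C$.

A \emph{jet at $\bar w$} is an element $w\in R^p$ with $w\equiv\bar w$ modulo $t$. A function that is analytic near $\bar w$ can be evaluated at such a jet through its Taylor series. Its value in $R$ is a polynomial in the coefficients of the jet. We use the following known criterion.

\begin{thm}\label{jets}
Let $\varphi_1,\dots,\varphi_n$ be real analytic near $\bar w\in\R^p$ and vanish at $\bar w$. Let $Z_\nu\subset R^p$ be the variety of jets at $\bar w$ on which they all vanish. If $\codim Z_\nu\ge\Lambda\nu$ for all $\nu$, then $(\sum_j\varphi_j^2)^{-c/2}$ is integrable near $\bar w$ in $\R^p$ for every $c<\Lambda$.
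\end{thm}

Indeed, the jet formula of \citet{Mus} shows that the complex log canonical threshold at $\bar w$ is at least $\Lambda$. The formula passes from polynomials to power series by truncation \citep{dFM}, and the real threshold is at least the complex one \citep{Saito}. Jets have also been used recently for linear networks \citep{Arcs}.

Consider the coordinates of $\E[(f_w-f^*)(X)\,\psi(X)]$, where $\psi$ ranges over the real polynomials. They are analytic near $\bar w$, and finitely many of them, say $\varphi_1,\dots,\varphi_n$, generate the same ideal of convergent power series as all of them. By the Cauchy--Schwarz inequality, $\sum_j\varphi_j^2=O(K)$. It is therefore enough to prove that, for every $\nu$,
\begin{equation}\label{goal}
\codim Z_\nu\ge Mm\nu .
\end{equation}

We now transfer the equations of $Z_\nu$ to a network with $d'$ inputs. Choose $r'_l\le\rho_l$, for $l<L$, with $N+\sum_{l<L}r'_l=d'$. Let $\xi\in\R^{d'}$ consist of $x$ and of the first $r_l'$ coordinates of each $s_l$ with $l<L$, and set all other coordinates of $s_1,\dots,s_L$ to zero. Put
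\[
\gamma_l(\xi)=A_ls_l+\kappa_l-\bar W_l\tilde h_{l-1}-\bar b_l .
\]
Define a network with these fixed offsets by
\begin{equation}\label{lift}
\hat h_0=x,\qquad \hat h_l=\sigma\bigl(W_l\hat h_{l-1}+b_l+\gamma_l(\xi)\bigr),\qquad F_w(\xi)=W_{L+1}\hat h_L+b_{L+1}.
\end{equation}
At $w=\bar w$ we have $\hat h_l=\tilde h_l$.

\begin{lem}\label{transfer}
If $w\in Z_\nu$, then $F_w(\xi)=F_{\bar w}(\xi)$ in $R^M$ for all $\xi$.
\end{lem}
\begin{proof}
See Appendix~\ref{aptransfer}.
\end{proof}

\subsubsection{Pivot units and the key lemmas}

We attach a matrix over $R$ to each hidden layer of \eqref{lift}, with one row per unit.
\begin{itemize}
\item For $l<L$, the features $\hat h_l$ depend only on the first $d'_l=N+r'_1+\dots+r'_l$ coordinates of $\xi$. Let $J_l$ be their $H_l\times d'_l$ Jacobian matrix at $\xi=0$, and let $\cL_l\subset R^{d'_l}$ be the module generated by its rows. Put $o_l=\codim\cL_l$. We also let $J_0$ be the identity matrix and $\cL_0=R^N$, so that $o_0=0$.
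\item For the last hidden layer, the row of a unit lists the $m$ Taylor coefficients of its feature at $\xi=0$, up to degree $D$. Let $\cV\subset R^m$ be the module generated by these rows.
\end{itemize}
Thus $o_l$ measures how far layer $l$ has collapsed, and $\dim\cV$ counts the coefficients that each output has to cancel.

Let $C$ be an irreducible component of $Z_\nu$. The dimension of the module generated by a given set of rows is the rank of a complex matrix depending polynomially on the jet. We may therefore fix $w\in C$ at which all these dimensions take their largest value on $C$. From now on $J_l$, $\cL_l$, $o_l$ and $\cV$ are evaluated at this $w$.

A submodule of $R^n$ has at most $n$ generators. As $R$ is local, they can be chosen from any given generating set. So in each layer we may choose at most $m$ units whose rows generate $\cL_l$, or $\cV$ if $l=L$; recall that $d'_l\le d'<m$. We call them \emph{pivots}.

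Divide the parameters into blocks. Each hidden unit has a block, made of its incoming weights and its bias, and one last block consists of $(W_{L+1},b_{L+1})$. Order the blocks layer by layer, with the pivots first in each layer. Let $C_i$ be the closure of the projection of $C$ to the first $i$ blocks, and put $c_i=\codim C_i-\codim C_{i-1}$. Then
\begin{equation}\label{chain}
c_i\ge0,\qquad \codim C=\sum_ic_i .
\end{equation}
Let $E_i$ be an irreducible component of the fibre of $C_i\to C_{i-1}$ over the first $i-1$ blocks of $w$. By the theorem on the dimension of fibres, $\codim E_i\le c_i$ in the space of the $i$-th block.

The following observation is all that we use about pivots:
\begin{equation}\label{pivot}
\parbox{0.8\textwidth}{if $i$ is a unit of layer $l$ that is not a pivot, then every value of its block in $E_i$ gives a row in $\cL_l$, or in $\cV$ if $l=L$.}
\end{equation}
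Indeed, everywhere on $C$ the rows of the pivots and of unit $i$ generate a module of dimension at most $\dim\cL_l$, or $\dim\cV$. This condition is closed and involves only the first $i$ blocks, so it holds on $C_i$. On the fibre, the pivots alone already reach that dimension.

\begin{lem}\label{inner}
If $i$ is a unit of a layer $l<L$ that is not a pivot, then $c_i\ge o_l-o_{l-1}$.
\end{lem}
\begin{proof}
See Appendix~\ref{apinner}.
\end{proof}

\begin{lem}\label{last}
If $i$ is a unit of layer $L$ that is not a pivot, then
\[
\dim\cV\ge m\nu-\max(m,q)\,(c_i+o_{L-1}).
\]
\end{lem}
\begin{proof}
See Appendix~\ref{aplast}.
\end{proof}

\subsubsection{Concluding the proof}

Put $q'=\max(m,q)$. By hypothesis, each hidden layer has at least $Mq'$ units that are not pivots. We bound three parts of the sum \eqref{chain}.

By Lemma~\ref{inner}, the layers $l<L$ contribute at least
\[
Mq'\sum_{l<L}\max(o_l-o_{l-1},0)\ge Mq'\,o_{L-1}.
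\]

Let $c$ be the smallest $c_i$ among the units of layer $L$ that are not pivots. That layer contributes at least $Mq'c$.

Finally, by Lemma~\ref{transfer} the last block must give the Taylor coefficients of $F_w$ at $\xi=0$ prescribed values. Once the hidden layers are fixed, these coefficients are linear in $(W_{L+1},b_{L+1})$, and the image of this linear map contains $\cV^M$. So the last block contributes at least $M\dim\cV$.

Adding the three parts and using Lemma~\ref{last}, we find
\[
\codim C\ge Mq'\,o_{L-1}+Mq'c+M\bigl(m\nu-q'(c+o_{L-1})\bigr)=Mm\nu .
\]
This holds for every component $C$, which proves \eqref{goal} and Theorem~\ref{low}. \qed

\section{A class of teachers of full rank}
\label{sec:class}

The ranks can be read directly from the teacher's weight matrices $W_l^*$.

\begin{prop}\label{generic}
For a reduced teacher, $r_l$ is the dimension over $\Q$ of the span of the rows of $W^*_l$. For any widths $k_1,\dots,k_L\ge1$, Lebesgue almost every teacher is reduced and has full rank. In that case \eqref{sharp} holds with $d=N+k_1+\dots+k_{L-1}$.
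\end{prop}

\begin{proof}
By Lemma~\ref{ident}(i), the constant $1$ and the coordinates of $z_{l-1}$ are linearly independent. So a rational combination of the preactivations of layer $l$ is constant exactly when the same combination of the rows of $W_l^*$ is zero. This gives the first claim.

Outside a countable union of proper subspaces, the rows of each $W^*_l$ are independent over $\Q$ and no column is zero. By induction on $l$, using Lemma~\ref{ident}(i) again, the preactivations of layer $l$ are then nonconstant, distinct up to sign, and of rank $k_l$.
\end{proof}

\begin{ex}
Let $N=M=1$ and $f^*(x)=\tanh\bigl(\sum_{j=1}^k\tanh(\theta_jx)\bigr)$, with distinct $\theta_j>0$. If the $\theta_j$ are independent over $\Q$, then $\lambda$ has order $H^{(k+1)/(k+2)}$. If they are all rational, it has order $H^{2/3}$, whatever $k$ is. For $k\ge2$ the exponent is thus a discontinuous function of the teacher.
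\end{ex}

\appendix
\section{Auxiliary proofs}
\label{app}

\subsection{Proof of Lemma~\ref{unfold}}
\label{apunfold}

We use Theorem~3 of \citet{Ax} in the following form. Let $y_1,\dots,y_n$ be real analytic functions on $\R^N$ that are linearly independent over $\Q$ modulo constants. Then the field $\C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree over $\C$ at least $n$ plus the generic rank of $(\partial y_i/\partial x_j)$.

Put $Y_0=x$. We show by induction on $l$ that the coordinates of $Y_0,\dots,Y_l$ are algebraically independent over $\C$. This is clear for $l=0$; assume it for $l-1$.

Choose $\theta\in\R$ such that the coordinates of $\theta x$ and $e_1$ are independent over $\Q$ modulo constants. Only countably many values are excluded. Let $y$ list the coordinates of $2\theta x,2e_1,\dots,2e_l$. Each $e_j$ is affine in $h_{j-1}$, hence is a rational function of $Y_{j-1}$.

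A sum of rational functions in disjoint sets of independent variables is constant only if each term is constant. So a rational relation among the coordinates of $y$ modulo constants splits into one relation for $(\theta x,e_1)$ and one for each of $e_2,\dots,e_l$. All of these are trivial.

The Jacobian of $y$ has rank $N$. By Ax's theorem, $\C(y,e^y)$ has transcendence degree at least $2N+\rho_1+\dots+\rho_l$. This field is generated by the coordinates of $x,e^{2\theta x},Y_1,\dots,Y_l$, and there are exactly that many of them. They are therefore algebraically independent, which completes the induction.

Now $Q(h_0,\dots,h_L)$ is a rational function of $Y_0,\dots,Y_L$, with a denominator that is positive when $Y_1,\dots,Y_L$ have positive coordinates. If it vanishes for all $x$, it is the zero rational function. Substituting $Y_l=e^{2s_l}$ for $l\ge1$ gives the lemma. \qed

\subsection{Proof of Lemma~\ref{ident}}
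\label{apident}

(i) By Lemma~\ref{unfold}, a linear relation among these features and $1$ also holds for the unfolded features. Their arguments are nonconstant affine functions of $s_l$, distinct up to sign. They remain so on a generic line through the origin. After changing signs, we get a relation among $1$ and functions $\tanh(\alpha_j\tau+\kappa_j)$ of one variable $\tau$, with $\alpha_j>0$ and distinct pairs $(\alpha_j,\kappa_j)$.

If the relation is nontrivial, take a function with a nonzero coefficient and with $\alpha_j$ largest among those. Its pole $(\mathrm{i}\pi/2-\kappa_j)/\alpha_j$ is not a pole of any other function occurring in the relation. This is a contradiction.

(ii) Place the teacher and the network $w$ side by side on the same input, so that (i) applies to the union of their layers. We argue downwards from $l=L$.

Take a teacher's unit in layer $l$. It has a nonzero weight in some output if $l=L$, and in some preactivation of layer $l+1$ otherwise. That function is, up to sign, an affine combination of the features of $w$ in layer $l$. This holds by hypothesis if $l=L$, and by induction otherwise.

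In the resulting linear relation, collect the constant features, and group the others by their preactivation up to sign. By (i), each group has total coefficient zero. The group of our unit contains no other unit of the teacher, so it contains a unit of $w$. \qed

\subsection{Proof of Lemma~\ref{transfer}}
\label{aptransfer}

Write the two recursions as
\begin{align*}
h_l&=\sigma\bigl(\bar g_l+[W_lh_{l-1}+b_l-\bar W_l\bar h_{l-1}-\bar b_l]\bigr),\\
\hat h_l&=\sigma\bigl(A_ls_l+\kappa_l+[W_l\hat h_{l-1}+b_l-\bar W_l\tilde h_{l-1}-\bar b_l]\bigr).
\end{align*}
At a jet $w$, both brackets vanish modulo $t$. Expand $\sigma$ in powers of the brackets. Every derivative of $\sigma$ is a polynomial in $\sigma$. By induction on $l$, there are therefore polynomials $Q_j$ with values in $\C^M$, depending on $w$, such that
\[
f_w-f_{\bar w}=\sum_{j<\nu}t^jQ_j(\bar h_0,\dots,\bar h_L),\qquad
F_w-F_{\bar w}=\sum_{j<\nu}t^jQ_j(\tilde h_0,\dots,\tilde h_L),
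\]
with the same $Q_j$ in both sums.

If $w\in Z_\nu$, then $Q_j(\bar h_0,\dots,\bar h_L)$ is orthogonal to all polynomials in $L^2$ of the law of $X$. That law has compact support, so this function vanishes almost surely. Being analytic, it vanishes on $\R^N$. Lemma~\ref{unfold} now shows that the second sum is zero. \qed

\subsection{Proof of Lemma~\ref{inner}}
\label{apinner}

Let $B_l$ consist of the first $r'_l$ columns of $A_l$. It has rank $r'_l$. By the chain rule, a unit $j$ of layer $l$ with weight vector $a$ has the row
\begin{equation}\label{row}
\bigl(aJ_{l-1}+\gamma'_j,\ B_{l,j}\bigr)\in R^{d'_{l-1}}\times R^{r'_l},
\end{equation}
multiplied by a value of $\sigma'$. Here $B_{l,j}$ is the $j$-th row of $B_l$, and $\gamma_j'$ is a constant vector coming from the offset. The value of $\sigma'$ is invertible in $R$, since $\sigma'>0$ on $\R$, so we may ignore it.

As $B_l$ has full column rank, $\cL_l$ projects onto $R^{r'_l}$. Hence the module
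\[
\cL'=\{y\in R^{d'_{l-1}}:(y,0)\in\cL_l\}
\]
has codimension $o_l$ in $R^{d'_{l-1}}$. By \eqref{pivot} and \eqref{row}, any two weight vectors $a,a'$ occurring in $E_i$ satisfy $(a-a')J_{l-1}\in\cL'$. The map $a\mapsto aJ_{l-1}$ has image $\cL_{l-1}$, so
\[
c_i\ge\codim E_i\ge\dim\cL_{l-1}-\dim(\cL_{l-1}\cap\cL')\ge o_l-o_{l-1}.
\]
This proves the lemma. \qed

\subsection{An auxiliary tool against cancellation}

The next lemma plays the part of the confluent Vandermonde lemma of \citet[Appendix~A.2]{HK}. It says that a set of small codimension cannot make many polynomials with distinct leading monomials cancel. Its proof uses the degeneration to initial terms that is familiar from the semicontinuity of log canonical thresholds \citep{DK,Mus}.

\begin{lem}\label{tool}
Let $E\subset R^n$ be an irreducible closed variety of codimension $c$. For each $\beta\in\N^n$ with $|\beta|\le D$, let $P_\beta\in R[y_1,\dots,y_n]$ have the form
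\[
P_\beta(y)=a_\beta y^\beta+\text{terms of total degree less than }|\beta|.
\]
Then there is $u\in\N^n$ with $|u|\le c$ such that the $R$-module generated by the vectors $(P_\beta(y))_\beta$, $y\in E$, has dimension at least
\[
\sum_{|\beta|\le D}(\nu-\ord a_\beta-u\cdot\beta).
\]
\end{lem}

\begin{proof}
By the Smith normal form, the row module and the column module of a matrix over $R$ have the same dimension. So it is enough to bound the dimension of the module generated by the functions $P_\beta:E\to R$.

Choose positive integers $\pi_1,\dots,\pi_n$ such that the weight $\pi\cdot\beta$ is injective on $\{|\beta|\le D\}$ and is larger on monomials of larger degree. For $s\in\C^*$ write $s^\pi y=(s^{\pi_1}y_1,\dots,s^{\pi_n}y_n)$. Let $\mathcal{X}$ be the closure of $\{(s,s^\pi y):s\in\C^*,\ y\in E\}$ in $\C\times R^n$. It is irreducible, has dimension $\dim E+1$, and contains $(0,0)$. So its fibre over $s=0$ has an irreducible component $E_0\subset R^n$ of codimension $c$.

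Let $u_j$ be the least order of $y_j$ on $E_0$. Since $E_0\subset\prod_jt^{u_j}R$, we have $|u|\le c$. Since $E_0$ is irreducible, these least orders are attained at a common point.

We claim that the functions $t^jP_\beta$ with $0\le j<\nu-\ord a_\beta-u\cdot\beta$ are linearly independent over $\C$ on $E$. This will prove the lemma. A nontrivial relation would give a polynomial $P=\sum_\beta p_\beta P_\beta$ vanishing on $E$, in which every nonzero $p_\beta\in R$ satisfies
\begin{equation}\label{small}
\ord p_\beta+\ord a_\beta+u\cdot\beta<\nu .
\end{equation}
Take $\beta$ of largest weight with $p_\beta\ne0$. Then $s^{\pi\cdot\beta}P(s^{-\pi}y)$ is a polynomial in $(s,y)$ that vanishes on $\mathcal{X}$. Its value at $s=0$ is $p_\beta a_\beta y^\beta$, which therefore vanishes on $E_0$. At the common point above, this contradicts \eqref{small}.
\end{proof}

\subsection{Proof of Lemma~\ref{last}}
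\label{aplast}

Let $(a,b)$ denote the weights and the bias of unit $i$, and $\gamma$ its offset. Put
\[
\eta(\xi)=\hat h_{L-1}(\xi)-\hat h_{L-1}(0),\qquad b'=b+a\cdot\hat h_{L-1}(0)+\gamma(0).
\]
The map $(a,b)\mapsto(a,b')$ is an affine automorphism, and we use it as a change of coordinates. The feature of the unit is
\begin{equation}\label{feature}
\sum_{j\ge0}\frac{\sigma^{(j)}(b')}{j!}\bigl(a\cdot\eta(\xi)+\gamma(\xi)-\gamma(0)\bigr)^j,
\end{equation}
as a power series in $\xi$. The linear part of $\eta$ is $J_{L-1}\xi$.

\emph{Fixing the bias.} On $E_i$, the constant term of $b'$ is a fixed real number $\theta$. Let $\omega$ be the least order of $b'-\theta$ on $E_i$, and choose a point of $E_i$ where it is attained.

The real zeros of each $\sigma^{(j)}$ are simple. Indeed, $\sigma^{(j)}=S_j(\sigma)$, where $S_0(y)=y$ and $S_{j+1}=(1-y^2)S_j'$. By Rolle's theorem, the polynomial $S_j$, of degree $j+1$, has $j+1$ distinct roots in $[-1,1]$. So at the chosen point
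\begin{equation}\label{biasorder}
\ord\sigma^{(j)}(b')\le\omega\quad\text{for all }j.
\end{equation}
Moreover $E_i$ lies in the affine subspace $\{\ord(b'-\theta)\ge\omega\}$, and has codimension at most $c_i-\omega$ in it.

\emph{Separating the scales.} Write the Smith normal form $J_{L-1}=U\Delta U'$. Here $U$ and $U'$ are invertible over $R$, and $\Delta$ has diagonal entries $t^{v_1},\dots,t^{v_{d'}}$ with $0\le v_j\le\nu$ and $|v|=o_{L-1}$. Using $U'\xi$ as the variable in place of $\xi$ induces an automorphism of the module $R^m$ of Taylor coefficients. It does not change $\dim\cV$, so we may assume that $U'$ is the identity.

Let $y$ be the first $d'$ coordinates of $aU$. Freeze $b'$ and the other coordinates of $aU$ at their values at the chosen point. This slices $E_i$ by an affine subspace of $\{\ord(b'-\theta)\ge\omega\}$. A component $E\subset R^{d'}$ of the slice therefore has codimension at most $c_i-\omega$.

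\emph{The Taylor coefficients.} Let $P_\beta(y)$ be the coefficient of $\xi^\beta$ in \eqref{feature}. Only the terms with $j\le|\beta|$ contribute, and the $j$-th has degree at most $j$ in $y$. In the term $j=|\beta|$, only the linear part of the bracket matters. That linear part is $\sum_jt^{v_j}y_j\xi_j$ plus a term free of $y$. Hence
\[
P_\beta(y)=\frac{\sigma^{(|\beta|)}(b')}{\beta!}\,t^{v\cdot\beta}\,y^\beta+\text{terms of total degree less than }|\beta|.
\]
By \eqref{pivot}, the vector $(P_\beta(y))_{|\beta|\le D}$ lies in $\cV$ for every $y\in E$. Lemma~\ref{tool} and \eqref{biasorder} give $u\in\N^{d'}$ with $|u|\le c_i-\omega$ and
\[
\dim\cV\ge\sum_{|\beta|\le D}\bigl(\nu-\omega-(u+v)\cdot\beta\bigr).
\]
The sum has $m$ terms, and $\sum_{|\beta|\le D}\beta_j=q$ for each $j$. So
\[
\dim\cV\ge m\nu-m\omega-q\,(c_i-\omega+o_{L-1})\ge m\nu-\max(m,q)\,(c_i+o_{L-1}).
\]
This proves the lemma. \qed

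\end{document}
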